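# A short proof of Adamović's lattice realization of $\widehat{\mathfrak{sl}}_2$ at level $-4/3$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adamović realized the simple vertex operator algebra $L(-\frac43\Lambda_0)$ and its admissible modules in a generalized lattice vertex algebra, and identified its Heisenberg coset with the singlet algebra $\mathcal W(2,5)$. We deduce all three results from three short lemmas about polynomials and the fact that an integrable $\mathfrak{sl}_2$-module has integral weights. The proof uses no singular vector formula, no description of the maximal ideal, no complete reducibility theorem and no Virasoro representation theory.

## 1. The theorem

Put $k=-\frac43$. Let $\mathfrak h=\mathbb C\gamma\oplus\mathbb C\delta$ carry the symmetric form with
$$\langle\gamma,\gamma\rangle=-\langle\delta,\delta\rangle=\tfrac16,\qquad \langle\gamma,\delta\rangle=0 .$$
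Set $L=\mathbb Z(\gamma+\delta)+\mathbb Z(\gamma-\delta)$ and $c=3(\gamma-\delta)$. Then $\langle c,c\rangle=0$ and $\langle c,\gamma\rangle=\langle c,\delta\rangle=\frac12$.

For $\alpha\in\mathfrak h$ and $j\ge1$, write $\alpha_j=\alpha(-j)$. The Heisenberg vertex algebra is the polynomial ring
$$M=M_\gamma\otimes M_\delta=\mathbb C[\gamma_1,\gamma_2,\dots]\otimes\mathbb C[\delta_1,\delta_2,\dots].$$
The generalized vertex algebra $V_L=\bigoplus_{\mu\in L}Me^\mu$ is the direct sum of the spaces
$$\Pi_\lambda=\bigoplus_{n\in\mathbb Z}Me^{\lambda+nc},\qquad \lambda\in L/\mathbb Zc .$$
In $\Pi=\Pi_0$ define
$$e=e^c,\qquad h=4\delta_1,\qquad f=-p\,e^{-c},\qquad\text{where } p=4\gamma_1^2-\tfrac23\gamma_2 .$$
Let $\mathcal A$ be the subalgebra generated by $e,h,f$. Define the screening operator
$$Q=\operatorname{Res}_zY(e^{2\gamma},z):\Pi\to\Pi_{2\gamma},$$
which is denoted $\widetilde Q$ in [A05].

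The *singlet algebra* of central charge $-7$ is, by definition, $\overline{M}_\gamma=\operatorname{Ker}(Q|_{M_\gamma})$. It is called $\mathcal W(2,5)$ because it is generated in weights $2$ and $5$ [A03]. We do not use that fact.

Let $\hat{\mathfrak g}$ be the standard central extension of $\mathfrak{sl}_2[t,t^{-1}]$, and let $L(\Lambda)$ be its irreducible module of highest weight $\Lambda$. For a module $W$ of level $k$ and $s\in\mathbb Z$, the spectral flow $\pi_s(W)$ is $W$ with the action twisted by
$$e(n)\mapsto e(n-s),\quad f(n)\mapsto f(n+s),\quad h(0)\mapsto h(0)-sk,\quad h(n)\mapsto h(n)\ \ (n\neq0).$$

**Theorem.**

**(a)** *$\mathcal A$ is isomorphic to the simple vertex operator algebra $L(-\frac43\Lambda_0)$, with Sugawara vector $3\gamma_1^2-2\gamma_2-3\delta_1^2$. The space $V_L$ is a weak module for it.*

**(b)** *For every $s\in\mathbb Z$,*
$$U(\hat{\mathfrak g})\,e^{2s\delta}\cong\pi_{-s}\big(L(-\tfrac43\Lambda_0)\big),\qquad U(\hat{\mathfrak g})\,e^{-\gamma+(2s+1)\delta}\cong\pi_{-s}\big(L(-\tfrac23\Lambda_0-\tfrac23\Lambda_1)\big).$$
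*In particular, $\mathbf 1$, $e^{-\gamma+\delta}$ and $e^{2\delta}$ are highest weight vectors generating the admissible modules $L(-\frac43\Lambda_0)$, $L(-\frac23\Lambda_0-\frac23\Lambda_1)$ and $L(-\frac43\Lambda_1)$.*

**(c)** *$\mathcal A=\operatorname{Ker}Q$. Hence $\operatorname{Ker}_{\mathcal A}h(0)=\overline M_\gamma\otimes M_\delta$, and the commutant of $M_\delta$ in $\mathcal A$ is $\overline M_\gamma$. Both algebras are simple, and every $h(0)$-eigenspace of $\mathcal A$ is an irreducible $\overline M_\gamma\otimes M_\delta$-module.*

This contains Theorems 4.1, 4.2 and 5.1 of [A05] and their corollaries.

### Earlier proofs

The original proof [A05] uses a different structure theorem for each part.

- For (a), it checks that an explicit singular vector of weight three vanishes in $V_L$. It then uses the theorem that this vector generates the maximal ideal, which comes from Kac–Wakimoto theory [KW].
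- For (b), it uses complete reducibility of $L(-\frac43\Lambda_0)$-modules in category $\mathcal O$ [AM].
- For the coset, it uses the generators of $\overline M_\gamma$ and the kernel of a second screening operator. Both were determined in [A03] from the Feigin–Fuchs structure of Fock modules.

Later work generalizes these results. Adamović [A19] treats all non-integral admissible levels by inverse Hamiltonian reduction. He matches affine and Virasoro singular vectors, and again uses the description of the maximal ideal. Creutzig, Ridout and Wood [CRW] and Adamović, Creutzig, Genra and Yang [ACGY] study a family $\mathcal B_p$ with $\mathcal B_3=\mathcal A$, using the known structure of the singlet and doublet algebras. The description of admissible-level algebras as screening kernels is also known by now; see for example [CL].

The closest method is that of Adamović, Kawasetsu and Ridout [AKR], who realize simple Bershadsky–Polyakov algebras using the "almost-irreducibility" of half-lattice modules. Lemmas 1 and 2 below are a form of that property, and the idea is theirs. It can be adapted to give (a) and (b), but by itself it does not determine the screening kernel or the coset.

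### What is new

The contribution is the proof. We show that the vectors on which one mode of $f$ acts nilpotently form an irreducible module (Proposition 5). This one statement gives (a) and (b). An elementary degree bound (Lemma 3) shows that $\operatorname{Ker}Q$ consists of such vectors, so the same statement gives (c). None of the structure theorems above is needed, and all the lemmas are proved here.

The argument has two further relatives. Screening kernels are identified with integrable parts in [ACGY] at the levels $-2+1/p$. Arakawa, Dai and Song [ADS] prove simplicity of certain BRST reductions by showing that a module vanishes if two complementary localizations of it vanish. Proposition 5 rests on an elementary $\mathfrak{sl}_2$ analogue of that principle.

## 2. Standard facts

Grade $M$ by $\deg\alpha_j=j$. The *degree* of $Pe^\mu$ means the degree of the polynomial $P$, not the conformal weight.

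On $Me^\mu$, the operator $\alpha(0)$ is the scalar $\langle\alpha,\mu\rangle$. For $j>0$, the operator $\alpha(j)$ is the derivation that sends $\beta_j$ to $j\langle\alpha,\beta\rangle$ and kills $\beta_i$ for $i\ne j$. The lattice vertex operators are
$$Y(e^\alpha,z)\,Pe^\mu=z^{\langle\alpha,\mu\rangle}\,\Gamma^-_\alpha(z)\,\big(\Gamma^+_\alpha(z)P\big)\,e^{\mu+\alpha},\tag{1}$$
where
$$\Gamma^-_\alpha(z)=\exp\Big(\sum_{j\ge1}\frac{\alpha_j}{j}z^j\Big)=\sum_{j\ge0}S_j(\alpha)z^j,\qquad \Gamma^+_\alpha(z)=\exp\Big(-\sum_{j\ge1}\frac{\alpha(j)}{j}z^{-j}\Big).$$
Thus $\Gamma_\alpha^+(z)$ is the substitution $\beta_j\mapsto\beta_j-\langle\alpha,\beta\rangle z^{-j}$. The polynomial $S_j(\alpha)$ is homogeneous of degree $j$, with $S_0=1$ and
$$S_j(\alpha)\in\tfrac1j\alpha_j+\mathbb C[\alpha_1,\dots,\alpha_{j-1}]\qquad(j\geq1).\tag{2}$$
The other vertex operators are normally ordered products of (1) with derivatives of the fields $\beta(z)=\sum\beta(n)z^{-n-1}$.

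We write $Y(u,z)=\sum u_{(m)}z^{-m-1}$. For $x=e,h,f$ we abbreviate these to $x(z)$ and $x(m)$. We use the following general facts.

**(F1)** $\Pi$ is a vertex algebra. Since $\langle c,L\rangle\subset\mathbb Z$, each $\Pi_\lambda$ is a $\Pi$-module [DL, BDT].

**(F2)** For $u\in Me^{nc}$ and $v\in\Pi$, taking a residue in the Jacobi identity for lattice vertex operators [DL] gives
$$Q(u_{(m)}v)=(Qu)_{(m)}v+(-1)^n u_{(m)}Qv .$$
Here $n=\langle2\gamma,nc\rangle$. Since $Q$ maps distinct spaces $Me^{nc}$ into distinct summands, $K=\operatorname{Ker}Q$ is the direct sum of the spaces $K\cap Me^{nc}$. Hence $K$ is a vertex subalgebra of $\Pi$.

**(F3)** On any module, $[u_{(m)},v_{(n)}]=\sum_{i\ge0}\binom mi(u_{(i)}v)_{(m+n-i)}$. If the modes of $e,h,f$ satisfy the relations of $\hat{\mathfrak g}$ at level $k$, then $\mathcal A=U(\hat{\mathfrak g})\mathbf 1$ is a quotient of the universal affine vertex algebra [LL].

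**(F4)** If $v$ is a nonzero vector of a simple vertex operator algebra $V$, then the vectors $u_{(m)}v$, with $u\in V$ and $m\in\mathbb Z$, span $V$ [DM, Corollary 4.2].

## 3. Three lemmas on polynomials

Fix $\lambda\in L$ and put $s=\langle c,\lambda\rangle$. On $\Pi_\lambda$, the operators $e(m)$, $h(m)$, $f(m)$ change the degree by $-m-s-1$, $-m$, $-m+s+1$ respectively. In particular
$$E=e(-s-1),\qquad F=f(s+1)$$
preserve the degree. They map $Me^\mu$ to $Me^{\mu+c}$ and $Me^{\mu-c}$ respectively.

**Lemma 1.** *Let $W\subset\Pi_\lambda$ be a nonzero subspace stable under $h(m)$ for $m\ge0$ and under $e(m)$ for $m\ge-s$. Then $W$ contains some $e^\mu$.*

*Proof.* The operator $h(0)$ has distinct eigenvalues on the summands $Me^{\lambda+nc}$, so $W$ contains a nonzero vector $Pe^\mu$. Choose one of minimal degree. The operators $h(m)$ with $m>0$ and $e(m)$ with $m\ge-s$ lower the degree, so they kill it.

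By (1), the series $\Gamma_c^-(z)\Gamma_c^+(z)P$ then has no negative powers of $z$. Since $\Gamma^-_c(z)$ is an invertible power series, neither does $\Gamma_c^+(z)P$. Thus $\Gamma_c^+(z)P=P$. Taking the logarithm of this locally unipotent operator gives $c(m)P=0$ for all $m>0$. Also $\delta(m)P=0$ for all $m>0$. Since $c$ and $\delta$ span $\mathfrak h$, the polynomial $P$ is constant. ∎

**Lemma 2.** *Let $W\subset\Pi_\lambda$ be a subspace stable under all $e(m)$ and $h(m)$, and suppose $e^\mu\in W$. Then $Pe^{\mu+Nc}\in W$ whenever $N\ge0$ and $\deg P\le N$.*

*Proof.* Since $\langle c,c\rangle=0$, the operator $\Gamma^+_c(z)$ fixes every $R\in\mathbb C[c_1,c_2,\dots]$. So (1) gives
$$e(-s-1-j)\,Re^\nu=S_j(c)R\,e^{\nu+c}\qquad(j\ge0,\ \nu\in\lambda+\mathbb Zc).$$
Hence $W$ contains $S_{j_1}(c)\cdots S_{j_N}(c)\,e^{\mu+Nc}$ for all $j_1,\dots,j_N\ge0$. It is also stable under multiplication by $\delta_j=\frac14h(-j)$.

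By (2), the $S_j(c)$ and $\delta_j$ with $j\ge1$ are homogeneous generators of the ring $M$. A monomial in them of degree at most $N$ has at most $N$ factors $S_j(c)$. Inserting factors $S_0=1$ makes their number exactly $N$. ∎

**Lemma 3.** *If $P\neq0$ and $Pe^{-nc}\in K$, then $n\le\deg P+1$.*

*Proof.* Suppose $n>\deg P+1$. Write $\Gamma^+_{2\gamma}(z)P=\sum_{j=0}^rP_jz^{-j}$ with $P_r\ne0$. By (1),
$$Q(Pe^{-nc})=\Big(\sum_{j=0}^rS_{n-1+j}(2\gamma)\,P_j\Big)e^{2\gamma-nc}.$$
Put $l=n-1+r$. Since $l>\deg P$, the variable $\gamma_l$ occurs in no $P_j$. By (2), the derivative of the sum with respect to $\gamma_l$ is $\frac2lP_r\ne0$. So $Q(Pe^{-nc})\neq0$, a contradiction. ∎

## 4. The affine relations

**Proposition 4.** *We have $\mathcal A\subset K$. The modes of $e,h,f$ make each $\Pi_\lambda$ a $\hat{\mathfrak g}$-module of level $k$. The Sugawara vector is $3\gamma_1^2-2\gamma_2-3\delta_1^2$.*

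*Proof.* For $t=\langle\alpha,\gamma\rangle$, substitution gives
$$\Gamma^+_\alpha(z)p=p-8t\gamma_1z^{-1}+\big(4t^2+\tfrac23t\big)z^{-2}.$$
Also $\Gamma^-_\alpha(z)=1+\alpha_1z+\frac12(\alpha_1^2+\alpha_2)z^2+O(z^3)$. We use these formulas twice.

First take $\alpha=2\gamma$, so that $t=\frac13$ and $\langle\alpha,-c\rangle=-1$. Then
$$Qf=-\Big(p-\tfrac{16}3\gamma_1^2+\tfrac23(2\gamma_1^2+\gamma_2)\Big)e^{2\gamma-c}=0 .$$
The series $Y(e^{2\gamma},z)e$ and $Y(e^{2\gamma},z)h$ have no poles, so $Qe=Qh=0$. By (F2), $\mathcal A\subset K$.

Next take $\alpha=c$, so that $t=\frac12$. Then
$$\begin{aligned}e(z)f&=-\Gamma_c^-(z)\big(\tfrac43z^{-2}-4\gamma_1z^{-1}+p\big)\\&=k\mathbf 1\,z^{-2}+h\,z^{-1}+\big(2\gamma_1^2-6\delta_1^2-\tfrac43\gamma_2+2\delta_2\big)+O(z).\end{aligned}\tag{3}$$
Directly from the definitions, $e(z)e$ has no pole, and the polar parts of $h(z)e$, $h(z)f$, $h(z)h$ are $2ez^{-1}$, $-2fz^{-1}$, $2k\mathbf 1z^{-2}$. By (F3), this gives all the relations of $\hat{\mathfrak g}$ except $[f(m),f(n)]=0$.

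For that relation we must show that
$$W=\operatorname{span}\{f(n)f:n\ge0\}\subset K\cap Me^{-2c}$$
is zero. Let $m,n\ge0$. The relation $[h(m),f(n)]=-2f(m+n)$ shows that $h(m)W\subset W$. Moreover,
$$e(m)f(n)f=h(m+n)f+f(n)e(m)f=0 .$$
Indeed, the two terms are $-2f$ and $f(0)h=2f$ if $m=n=0$, and both vanish otherwise. If $W\ne0$, Lemma 1 gives $e^{-2c}\in W\subset K$, contrary to Lemma 3. So $W=0$.

Finally, the constant term of (3) is $e(-1)f$. The Sugawara vector is therefore
$$\tfrac1{2(k+2)}\Big(2e(-1)f-h(-2)\mathbf 1+\tfrac12h(-1)h\Big)=3\gamma_1^2-2\gamma_2-3\delta_1^2 .\qquad∎$$

## 5. Irreducibility

Write $\lambda=a\gamma+(2s-a)\delta$, where $s=\langle c,\lambda\rangle$ as before. The vectors in part (b) of the Theorem are the $e^\lambda$ with $a=0$ and $a=-1$.

We have $\gamma(0)e^\lambda=\frac a6e^\lambda$ and
$$f(z)=-{:}\big(4\gamma(z)^2-\tfrac23\partial\gamma(z)\big)Y(e^{-c},z){:}\,.$$
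So the powers of $z$ in $f(z)e^\lambda$ are at least $-s-2$. The coefficient of $z^{-s-2}$ is $-\big(4(\frac a6)^2+\frac23\cdot\frac a6\big)e^{\lambda-c}$. Together with (1), this gives
$$\begin{gathered}e(m)e^\lambda=0\ \ (m\ge-s),\qquad h(m)e^\lambda=0\ \ (m>0),\qquad f(m)e^\lambda=0\ \ (m>s+1),\\ h(0)e^\lambda=\big(\tfrac{2a}3+sk\big)e^\lambda,\qquad Fe^\lambda=-\tfrac19a(a+1)\,e^{\lambda-c}.\end{gathered}\tag{4}$$

**Proposition 5.** *Let $a\in\{0,-1\}$. Then*
$$T_\lambda=\{v\in\Pi_\lambda: F^Nv=0\text{ for some }N\ge0\}$$
*is an irreducible $\hat{\mathfrak g}$-module, and $T_\lambda=U(\hat{\mathfrak g})e^\lambda$.*

*Proof.* The space $T_\lambda$ is a submodule because $(\operatorname{ad}F)^3=0$ on $\hat{\mathfrak g}$. It contains $e^\lambda$ by (4). It remains to show that any nonzero submodule $W\subset T_\lambda$ equals $T_\lambda$.

By Lemma 1, $W$ contains some $e^\mu$. The operator $E$ preserves the degree and adds $c$ to the exponent. So Lemma 2 shows that, for every $v\in\Pi_\lambda$, we have $E^Nv\in W$ for large $N$. Thus both $E$ and $F$ act locally nilpotently on $T_\lambda/W$.

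The operators $E$, $F$ and $H=[E,F]=h(0)-(s+1)k$ form an $\mathfrak{sl}_2$-triple. On $Me^{\lambda+nc}$, the operator $H$ is the scalar $\frac{2a+4}3+2n$, which is not an integer.

Suppose $T_\lambda/W\neq0$. Then it contains a vector $u\ne0$ with $Eu=0$ and $Hu=\eta u$, where $\eta\notin\mathbb Z$. Take $N\ge0$ maximal with $F^Nu\neq0$. Then
$$0=EF^{N+1}u=(N+1)(\eta-N)F^Nu\ne0,$$
a contradiction. ∎

## 6. Proof of the Theorem

**(a)** By Proposition 4 and (F3), $\mathcal A=U(\hat{\mathfrak g})\mathbf 1$ is a quotient of the universal affine vertex algebra of level $k$, with the stated Sugawara vector. By Proposition 5 with $\lambda=0$, we have $\mathcal A=T_0$, and this $\hat{\mathfrak g}$-module is irreducible. Hence $\mathcal A\cong L(k\Lambda_0)$. By (F1), $V_L$ is a $\Pi$-module, so it is a weak $\mathcal A$-module.

**(b)** Let $a\in\{0,-1\}$. By Proposition 5, $U(\hat{\mathfrak g})e^\lambda=T_\lambda$ is irreducible, and therefore so is $\pi_s(T_\lambda)$. By (4), the vector $e^\lambda\in\pi_s(T_\lambda)$ is a highest weight vector with $h(0)$-eigenvalue $\frac{2a}3$. Thus
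$$\pi_s(T_\lambda)\cong L\big((k-\tfrac{2a}3)\Lambda_0+\tfrac{2a}3\Lambda_1\big).$$
Applying $\pi_{-s}$ gives both isomorphisms.

The assertions about $\mathbf 1$ and $e^{-\gamma+\delta}$ are the case $s=0$. For $e^{2\delta}$, take $a=0$ and $s=1$. The isomorphism sends $e^{2\delta}$ to the vacuum vector of $\pi_{-1}(L(k\Lambda_0))$. In the twisted action this vector is killed by $e(n)$ for $n\ge0$ and by $h(n)$ and $f(n)$ for $n\ge1$, and it has $h(0)$-eigenvalue $k$. So it is a highest weight vector of weight $k\Lambda_1$.

**(c)** On $\Pi$, the operator $F=f(1)$ preserves the degree and subtracts $c$ from the exponent. It also preserves $K$, since $K$ is a subalgebra containing $f$. By Lemma 3, it is therefore locally nilpotent on $K$. Hence
$$\mathcal A\subset K\subset T_0=\mathcal A ,$$
so $\mathcal A=K$.

The kernel of $h(0)$ on $\Pi$ is $M=M_\gamma\otimes M_\delta$, and $Q$ acts only on the first factor. Thus
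$$\operatorname{Ker}_{\mathcal A}h(0)=K\cap M=\overline M_\gamma\otimes M_\delta .$$
A vector of this space is killed by all $h(m)$ with $m>0$ exactly when it involves no $\delta_j$. So the commutant of $M_\delta$ in $\mathcal A$ is $\overline M_\gamma$.

Simplicity now follows by the usual grading argument, as in [A05]. Let $\mathcal A^n=\mathcal A\cap Me^{nc}$, the eigenspace of $h(0)$ with eigenvalue $2n$, and let $0\ne v\in\mathcal A^n$. By (a) and (F4), the vectors $u_{(m)}v$ with $u\in\mathcal A$ span $\mathcal A$. Comparing eigenvalues, those with $u\in\mathcal A^0$ span $\mathcal A^n$. So $\mathcal A^n$ is an irreducible $\mathcal A^0$-module. In particular, $\mathcal A^0=\overline M_\gamma\otimes M_\delta$ is simple. An ideal $I$ of $\overline M_\gamma$ gives an ideal $I\otimes M_\delta$ of $\mathcal A^0$, so $\overline M_\gamma$ is simple too. ∎

## References

- **[A03]** D. Adamović, *Classification of irreducible modules of certain subalgebras of free boson vertex algebra*, J. Algebra 270 (2003), 115–132.
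- **[A05]** D. Adamović, *A construction of admissible $A_1^{(1)}$-modules of level $-\frac43$*, J. Pure Appl. Algebra 196 (2005), 119–134. Theorem numbers refer to the arXiv version.
- **[A19]** D. Adamović, *Realizations of simple affine vertex algebras and their modules: the cases $\widehat{sl(2)}$ and $\widehat{osp(1,2)}$*, Comm. Math. Phys. 366 (2019); arXiv:1711.11342.
- **[ACGY]** D. Adamović, T. Creutzig, N. Genra, J. Yang, *The vertex algebras $\mathcal R^{(p)}$ and $\mathcal V^{(p)}$*, Comm. Math. Phys. 383 (2021); arXiv:2001.08048.
- **[AKR]** D. Adamović, K. Kawasetsu, D. Ridout, *A realisation of the Bershadsky–Polyakov algebras and their relaxed modules*, Lett. Math. Phys. 111 (2021); arXiv:2007.00396.
- **[AM]** D. Adamović, A. Milas, *Vertex operator algebras associated to modular invariant representations for $A_1^{(1)}$*, Math. Res. Lett. 2 (1995), 563–575.
- **[ADS]** T. Arakawa, X. Dai, B. Song, *Faithful localization of vertex algebra modules*, arXiv:2610.34953.
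- **[BDT]** S. Berman, C. Dong, S. Tan, *Representations of a class of lattice type vertex algebras*, J. Pure Appl. Algebra 176 (2002); arXiv:math/0109215.
- **[CL]** T. Creutzig, S. D. Lentner, *Affine $\mathfrak{sl}_2$ at admissible levels and quantum $\mathfrak{sl}_{2|1}$*, arXiv:2609.12895.
- **[CRW]** T. Creutzig, D. Ridout, S. Wood, *Coset constructions of logarithmic $(1,p)$-models*, Lett. Math. Phys. 104 (2014); arXiv:1305.2665.
- **[DL]** C. Dong, J. Lepowsky, *Generalized Vertex Algebras and Relative Vertex Operators*, Progr. Math. 112, Birkhäuser, 1993.
- **[DM]** C. Dong, G. Mason, *On quantum Galois theory*, Duke Math. J. 86 (1997), 305–321.
- **[KW]** V. Kac, M. Wakimoto, *Modular invariant representations of infinite-dimensional Lie algebras and superalgebras*, Proc. Natl. Acad. Sci. USA 85 (1988), 4956–4960.
- **[LL]** J. Lepowsky, H. Li, *Introduction to Vertex Operator Algebras and Their Representations*, Progr. Math. 227, Birkhäuser, 2004.
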